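\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem*{Rem}{Remark}

\newcommand{\iS}{\mathcal{S}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\df}{\overline\delta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Difference sets and positive exponential sums]{Difference sets and positive exponential sums: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Matolcsi and Ruzsa that compare and separate the intersectivity constants of a set in a finite Abelian group. One explicit function, obtained by repeated squaring, replaces the results of Samorodnitsky and Bourgain used there. It also carries the separation known for dyadic groups over to cyclic groups.
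\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

This note concerns six constants that Matolcsi and Ruzsa \cite{MR} attach to a subset $A$ of a finite commutative group. Two of them measure the sets whose differences avoid $A$ or stay inside $A$, and four are defined by positive exponential sums. We reprove the two main results of \cite{MR}, which say how these constants are ordered and how far apart they can be.

Throughout, $G$ is a finite commutative group of order $q$, and $A\subset G$ is a \emph{standard set}, meaning that $0\in A=-A$.

\begin{Def}
Let $\Delta(A)$ be the largest size of a set $B\subset G$ with $(B-B)\cap A=\{0\}$, and $\overline\Delta(A)$ the largest size of a set $B\subset G$ with $B-B\subset A$. Put
\[ \delta(A)=\Delta(A)/q, \qquad \df(A)=1/\overline\Delta(A). \]
\end{Def}

For a character $\gamma$ of $G$ we write $\hat f(\gamma)=\sum_{x\in G}\gamma(x)f(x)$. The principal character is $\1$, while $1_B$ and $1_y$ are the indicator functions of a set $B$ and of a point $y$. A real function $f$ is \emph{positive definite} if $\hat f(\gamma)\ge0$ for all $\gamma$. Equivalently, $f$ is a combination of characters with nonnegative coefficients; the coefficient of $\1$ is $\hat f(\1)/q$. We use four classes of real functions:
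\begin{alignat*}{2}
 \iS(A)&: &\quad& f=0 \text{ outside } A;\\
 \iS^-(A)&: && f\le0 \text{ outside } A;\\
 \iS^+(A)&: && f=0 \text{ outside } A,\ \ f\ge0 \text{ on } A;\\
 \iS^\pm(A)&: && f\le0 \text{ outside } A,\ \ f\ge0 \text{ on } A.
\end{alignat*}

\begin{Def}
The numbers $\lambda(A)$, $\lambda^-(A)$, $\lambda^+(A)$, $\lambda^\pm(A)$ are the minima of $f(0)/\hat f(\1)$ over the positive definite functions $f$ with $\hat f(\1)>0$ in $\iS(A)$, $\iS^-(A)$, $\iS^+(A)$, $\iS^\pm(A)$, respectively.
\end{Def}

The order of the constants is given by \cite[Theorem 1.4]{MR}.

\begin{Th}\label{basic}
Every standard set $A\subset G$ satisfies
\begin{equation}\label{chain}
 1/q\le\delta(A)\le\lambda^-(A)\le
 \left\{\begin{matrix}\lambda(A)\\ \lambda^\pm(A)\end{matrix}\right\}
 \le\lambda^+(A)\le\df(A)\le1 .
\end{equation}
Each of these inequalities is an equality for some sets and strict for others. All three relations $\lambda(A)<\lambda^\pm(A)$, $\lambda(A)=\lambda^\pm(A)$ and $\lambda(A)>\lambda^\pm(A)$ occur.
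\end{Th}

The gaps can be large, as \cite[Theorem 1.6]{MR} shows. (In part (a) we add the tacit assumption $q>1$ and give a value to the constant.)

\begin{Th}\label{gaps}
(a) If $q>1$ and $3\nmid q$, then $G$ contains a standard set $A$ with
\[ \df(A)=1/2, \qquad \lambda^+(A)\le5q^{-1/6}(\log q)^{1/2}. \]

(b) Given $\eps>0$, for all large $n$ the group $\setZ_2^n$ contains a standard set $A$ with $\lambda(A)<\eps$ and $\lambda^\pm(A)>1/2-\eps$.

(c) Given $\eps>0$, infinitely many of the groups $\setZ_q$ contain a standard set $A$ with $\delta(A)<\eps$ and $\lambda^+(A)>1/2-\eps$.
\end{Th}

The difficulty lies in parts (b) and (c). In \cite{MR} part (b) rests on an inequality of Samorodnitsky \cite{Sam}, which is quoted without proof and applied through symmetrization, Krawtchouk polynomials and the duality theorem of linear programming. The same argument supplies the examples with $\lambda\ne\lambda^\pm$ for Theorem \ref{basic}. For part (c) the reader is referred to Bourgain \cite{Bou}, and the authors express the hope that (b) extends to cyclic groups. We prove this extension together with (b).

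\begin{Th}\label{product}
Let $0<\eps<1$ and $n\ge64\eps^{-3}$. Let $G=\setZ_{m_1}\times\dots\times\setZ_{m_n}$, where all $m_j\ge2$ and no odd modulus is repeated. Then $G$ contains a standard set $A$ with
\[ \lambda(A)<\eps, \qquad \lambda^\pm(A)>1/2-\eps . \]
\end{Th}

Part (b) is the case $m_1=\dots=m_n=2$. By the Chinese remainder theorem, Theorem \ref{product} also applies to $\setZ_q$ whenever $q$ has at least $64\eps^{-3}$ distinct prime factors. This gives part (c), since $\delta\le\lambda$ and $\lambda^\pm\le\lambda^+$.

Theorem \ref{basic} is proved in Section \ref{secbasic}, Theorem \ref{gaps}(a) in Section \ref{secrandom}, and Theorem \ref{product} in Section \ref{secballs}. Apart from Parseval's identity, the only result we quote in the proofs is Hoeffding's inequality, and it is needed for part (a) alone.

\medskip

The main new step is the upper bound for $\lambda(A)$ in Section \ref{secballs}. We take a function with small support whose Fourier transform is large at $\1$ and at most $1$ in absolute value elsewhere, and translate it into $A$. The function comes from a Chebyshev polynomial, as in the approximation of the Boolean OR function by Nisan and Szegedy \cite{NS}. In $\setZ_2^n$ our set $A$ and the lower bound for $\lambda^\pm(A)$ are those of \cite{MR}. Hamming balls around $(1,\dots,1)$ were used earlier by K\v r\'\i\v z \cite{Kriz} to separate recurrence properties; see \cite{Gri}. The Chinese remainder theorem appears in this context in \cite{Bou} and in the work of Farhangi \cite{Far}, who also uses a sum of $n$ cosines similar to ours.

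The results of Bourgain and Farhangi say more than (c) in a different direction: they give intersective sets that are not van der Corput sets, which corresponds to $\delta$ being small and $\lambda$ large. That statement is not part of Theorem \ref{gaps}, and we neither use nor reprove it.

\section{Complements}\label{seccompl}

The \emph{standard complement} of $A$ is $A'=(G\setminus A)\cup\{0\}$. Plainly $\Delta(A)=\overline\Delta(A')$, that is,
\begin{equation}\label{deltadual}
 \delta(A)\,\df(A')=1/q .
\end{equation}
For the other constants we need only the easy half of the duality theorem \cite[Theorem 4.2]{MR}. The argument goes back to Delsarte \cite{Del}; see also \cite[Section 2]{KLM}.

\begin{Lemma}\label{weak}
Each of the products
\[ \lambda^-(A)\lambda^+(A'), \qquad \lambda(A)\lambda(A'), \qquad \lambda^\pm(A)\lambda^\pm(A') \]
is at least $1/q$.
\end{Lemma}

\begin{proof}
Let $f$ and $g$ be functions admitted in the definitions of the two factors. In all three cases the sign conditions give $f(x)g(x)\le0$ for $x\ne0$. Hence, by Parseval's identity,
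\[ \hat f(\1)\hat g(\1)\le\sum_\gamma\hat f(\gamma)\hat g(\gamma)=q\sum_xf(x)g(x)\le qf(0)g(0). \qedhere \]
\end{proof}

\section{The basic inequality}\label{secbasic}

Here we prove Theorem \ref{basic}. The two outer inequalities of \eqref{chain} come from one-element sets $B$. The four inequalities among the $\lambda$'s come from the inclusions $\iS^+\subset\iS\subset\iS^-$ and $\iS^+\subset\iS^\pm\subset\iS^-$.

If $B\ne\emptyset$ and $B-B\subset A$, then $f=1_B*1_{-B}$ lies in $\iS^+(A)$, with $\hat f=|\widehat{1_B}|^2\ge0$ and $f(0)/\hat f(\1)=1/|B|$. Thus $\lambda^+(A)\le\df(A)$. Applying this to $A'$, and using \eqref{deltadual} and Lemma \ref{weak}, we get
\[ \delta(A)=\frac1{q\,\df(A')}\le\frac1{q\lambda^+(A')}\le\lambda^-(A). \]
This proves \eqref{chain}.

For $A=G$ we have $\df(A)=1/q$, and for $A=\{0\}$ we have $\delta(A)=1$. So equality can hold at each place of \eqref{chain}, and also between $\lambda$ and $\lambda^\pm$. Two small examples provide all the strict inequalities.

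\begin{Ex}\label{pentagon}
Let $G=\setZ_5$ and $A=\{0,\pm1\}$, so that $A'=\{0,\pm2\}$ and $\overline\Delta(A)=\overline\Delta(A')=2$. Put $c=2\cos(\pi/5)=(1+\sqrt5)/2$. The functions $c\,1_0+1_{\{\pm1\}}$ and $c\,1_0+1_{\{\pm2\}}$ have Fourier coefficients $c+2\cos(2\pi k/5)\ge0$. Hence $\lambda^+(A)$ and $\lambda^+(A')$ are at most $c/(c+2)=1/\sqrt5$, and Lemma \ref{weak} gives $\lambda^-(A)\ge1/\sqrt5$. Therefore
\[ \frac1q<\delta(A)=\frac25<\lambda^-(A)=\frac1{\sqrt5}=\lambda^+(A)<\frac12=\df(A)<1 . \]
\end{Ex}

\begin{Ex}\label{even}
Write $\|x\|$ for the number of nonzero coordinates of a vector $x$. Let $G$ be the group of those $x\in\setZ_2^6$ for which $\|x\|$ is even, so $q=32$, and let $A=\{x\in G:\|x\|\le2\}$. With $\gamma_j(x)=(-1)^{x_j}$ put
\[ f=1+\frac12\sum_j\gamma_j, \qquad g=1+\frac14\sum_{i<j<k}\gamma_i\gamma_j\gamma_k . \]
The characters in these sums are nonprincipal on $G$, so $f$ and $g$ are positive definite and $\hat f(\1)=\hat g(\1)=32$.

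Since $f(x)=4-\|x\|$, we have $f\in\iS^\pm(A)$ and $f(0)=4$. If $\|x\|=2$, then exactly $2\binom42=12$ of the $20$ products $\gamma_i\gamma_j\gamma_k$ equal $-1$ at $x$, so $g(x)=0$. Thus $g\in\iS(A')$, and $g(0)=6$. These two functions and Lemma \ref{weak} give
\[ \lambda^\pm(A)\le\frac18<\frac16\le\lambda(A), \qquad \lambda(A')\le\frac3{16}<\frac14\le\lambda^\pm(A'). \]
By \eqref{chain} it follows that $\lambda^-<\lambda$ and $\lambda^\pm<\lambda^+$ for $A$, while $\lambda^-<\lambda^\pm$ and $\lambda<\lambda^+$ for $A'$.
\end{Ex}

This completes the proof of Theorem \ref{basic}.

\begin{Rem}
Both sets are known from the theory of the Lov\'asz theta function. The first is the pentagon of \cite{Lov}. The second is the graph of Sason \cite{Sas}, a relative of the example of Best reported by Schrijver \cite{Sch}; it separates the theta function from Schrijver's variant.
\end{Rem}

\section{Random sets}\label{secrandom}

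We now prove Theorem \ref{gaps}(a). The set is random, as in \cite{MR}, but we draw a fixed number of independent elements, in the manner of Alon and Roichman \cite{AR}. This avoids variance computations and a separate treatment of elements of order $2$. We use the following inequality of Hoeffding \cite{Hoe}.

\begin{Lemma}\label{hoeffding}
If $X_1,\dots,X_m$ are independent random variables with mean $0$ and values in $[-1,1]$, then $\mathbf P(X_1+\dots+X_m\le-a)\le e^{-a^2/(2m)}$ for all $a>0$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{gaps}(a)]
We take $A=\{0,\pm x_1,\dots,\pm x_m\}$, where $m\ge1$ and
\begin{equation}\label{notriple}
 \pm x_i\pm x_j\pm x_k\ne0
\end{equation}
for all signs and all indices, repetitions allowed. In particular $x_i=x_i+x_i-x_i\ne0$. Such a set has $\df(A)=1/2$. Indeed, $B=\{0,x_1\}$ satisfies $B-B\subset A$, whereas three distinct elements of any such $B$ would give three nonzero elements of $A$ with sum $0$.

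If $q<27$, take $m=1$ and any $x_1\ne0$. Then \eqref{notriple} holds because $3\nmid q$, and the claimed bound for $\lambda^+(A)$ exceeds $1$.

If $q\ge27$, put $m=\lfloor q^{1/3}/3\rfloor\ge q^{1/3}/6$ and $a=2\sqrt{m\log q}$, and choose $x_1,\dots,x_m\in G$ independently and uniformly. In each sum in \eqref{notriple} some variable has total coefficient $\pm1$ or $\pm3$. As $3\nmid q$, the sum is uniformly distributed on $G$. So \eqref{notriple} fails with probability at most $(2m)^3/q\le8/27$.

Next consider
\[ f=a\,1_0+\frac12\sum_{i=1}^m(1_{x_i}+1_{-x_i})\in\iS^+(A), \qquad \hat f(\gamma)=a+\sum_{i=1}^m\re\gamma(x_i). \]
For each $\gamma\ne\1$, Lemma \ref{hoeffding} gives $\mathbf P(\hat f(\gamma)<0)\le q^{-2}$. So $f$ fails to be positive definite with probability at most $1/q\le1/27$.

Hence for some choice of the $x_i$ condition \eqref{notriple} holds and $f$ is positive definite. Then $f(0)=a$, and
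\[ \lambda^+(A)\le\frac a{a+m}<2\sqrt{\frac{\log q}m}<5q^{-1/6}(\log q)^{1/2}. \qedhere \]
\end{proof}

\section{Balls in product groups}\label{secballs}

In this section we prove Theorem \ref{product}, and with it parts (b) and (c) of Theorem \ref{gaps}. As before, $\|x\|$ counts the nonzero coordinates of $x$.

\begin{Lemma}\label{squaring}
Let $G=G_1\times\dots\times G_n$ with $n\ge2$, and let $r\in\{1,2,4,8,\dots\}$. There is a real function $h$ on $G$, vanishing for $\|x\|>r$, such that
\[ \hat h(\1)\ge1+r^2/n, \qquad \hat h(\gamma)\in[-1,1] \quad\text{for } \gamma\ne\1 . \]
\end{Lemma}

\begin{proof}
For $r=1$ regard the $G_j$ as subgroups of $G$ and take
\[ h=\frac1{n-1}\sum_{j=1}^n\frac{1_{G_j}}{|G_j|}. \]
Then $(n-1)\hat h(\gamma)$ is the number of subgroups $G_j$ on which $\gamma$ is trivial. This number is $n$ for $\gamma=\1$ and lies between $0$ and $n-1$ otherwise, as required.

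If $h$ works for $r$, then $2h*h-1_0$ works for $2r$. Indeed, it vanishes for $\|x\|>2r$, and its Fourier transform is $2\hat h^2-1$. The map $t\mapsto2t^2-1$ sends $[-1,1]$ into itself, and $2(1+u)^2-1\ge1+4u$ for all $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Put
\[ g(x)=1-\eps+\frac1n\sum_{j=1}^n\cos\frac{2\pi x_j}{m_j}, \qquad A=\{0\}\cup\{x:g(x)\le0\}. \]
Since $g$ is even, $A$ is a standard set. The function $g$ is positive definite and lies in $\iS^\pm(A')$, with $g(0)=2-\eps$ and $\hat g(\1)=(1-\eps)q$. Lemma \ref{weak} gives
\[ \lambda^\pm(A)\ge\frac1{q\lambda^\pm(A')}\ge\frac{1-\eps}{2-\eps}>\frac12-\eps . \]

To estimate $\lambda(A)$, we first find two balls inside $A$. Let $z$ be the point with coordinates $z_j=\lfloor m_j/2\rfloor$. At $x=\pm z$ the $j$-th cosine equals $-1$ if $m_j$ is even, and equals $-\cos(\pi/m_j)\le-1+5/m_j^2$ if $m_j$ is odd. As the odd moduli are distinct,
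\[ ng(\pm z)\le-\eps n+5\left(\frac1{3^2}+\frac1{5^2}+\frac1{7^2}+\cdots\right)<-\eps n+2 . \]
Let $r$ be the power of $2$ with $\eps n/8<r\le\eps n/4$; note that $r>8$. Changing one coordinate of $x$ changes $ng(x)$ by at most $2$, and $2r+2\le4r\le\eps n$. Hence
\begin{equation}\label{balls}
 g(x)<0 \quad\text{whenever}\quad \|x-z\|\le r \ \text{ or } \ \|x+z\|\le r .
\end{equation}

Now take $h$ from Lemma \ref{squaring} and set
\[ f(x)=2\cdot1_0(x)+h(x-z)+h(x+z). \]
By \eqref{balls} the last two terms vanish wherever $g>0$, in particular outside $A$ and at $0$. Thus $f\in\iS(A)$ and $f(0)=2$. Moreover
\[ \hat f(\gamma)=2+2\hat h(\gamma)\,\re\gamma(z), \]
which is nonnegative for $\gamma\ne\1$ and exceeds $2r^2/n$ for $\gamma=\1$. We conclude that
\[ \lambda(A)<\frac n{r^2}<\frac{64}{\eps^2n}\le\eps . \qedhere \]
\end{proof}

\begin{Rem}
In $\setZ_2^n$ we have $A=\{0\}\cup\{x:\|x\|\ge(1-\eps/2)n\}$, an antiball in the terminology of \cite[Section 10]{MR}. Samorodnitsky's inequality shows there that $\lambda(A)$ is exponentially small in $n$. Our function does not give this rate, and Theorem \ref{gaps} does not require it.
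\end{Rem}

\end{document}
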